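# Critical law of the quantum metric at the Yang–Lee edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum metric of right eigenstates has been proposed as a detector of non-Hermitian critical points. For the non-integrable Ising chain in an imaginary longitudinal field, this proposal rests on numerics for small systems. In this work we treat the model rigorously at arbitrary size. For every paramagnetic coupling, we prove that the metric per site has a thermodynamic limit, which is analytic below the Yang–Lee edge and diverges there. At weak coupling, on any homogeneous lattice, we also obtain the critical law $g\simeq m^2/4$, where $m$ is the field derivative of the energy density. The relative error is small uniformly in the size and in the distance to the edge. Consequently the usual scaling law of the fidelity susceptibility fails: given the conformal value of the edge exponent, the metric of the chain has exponent $1/3$ instead of $19/12$. For weak all-to-all coupling, the metric per site stays bounded as the edge is approached.

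## I. Introduction

A continuous quantum phase transition makes the ground state highly sensitive to the driving parameter $\mu$. The quantum metric, or fidelity susceptibility, measures this sensitivity without an order parameter [1,2]. In a Hermitian system of dimension $d$, scaling theory gives for the metric per site [3]

$$g\sim|\mu-\mu_c|^{d\nu-2}.\tag{1}$$

This exceeds the singular part of the second derivative of the energy density by a factor of the inverse gap.

Non-Hermitian systems have both a biorthogonal metric [4,5] and a self-normal one, built from right eigenstates alone. Ren, Li, Ding, and Zhang [6] found in four models that the self-normal metric locates localization transitions, mobility edges, and many-body transitions with gap closing. Related work includes numerical scaling studies [7], exact results for single-particle bands [8], and inequalities among geometric tensors [9]. Exceptional points of a fixed matrix are also understood [10,11]. In particular, Wiersig [11] showed that the metric near such a point is proportional to $|dE/d\mu|^2$.

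These results do not settle the thermodynamic limit of an interacting system. The non-integrable example of Ref. [6], the mixed-field Ising chain, was studied with ten spins. As the size grows, its exceptional point turns into the Yang–Lee edge [12,13], and the expansion about an isolated degeneracy no longer applies. Moreover, right ground states can become singular while the gap stays open [14]. Neither direction of the link between metric and gap closing is therefore automatic.

Here we prove this link for the chain, approaching the edge from the paramagnetic side [Eq. (10)]. We then determine the metric near the edge at weak coupling, including its amplitude [Eq. (17)]. The resulting law contradicts Eq. (1). It also yields a model in which the gap closes while the metric per site stays bounded on approach.

Section II gives a general lower bound on the metric. Section III locates the gap closing and shows that the metric detects it. Section IV derives the critical law, and Sec. V discusses boundary conditions and the limits of the results.

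## II. Non-Hermitian quantum metric

Let $E(\mu)$ be a simple eigenvalue of $H(\mu)$, with normalized right eigenvector $\psi$. Primes denote derivatives in the real parameter $\mu$. The self-normal metric is

$$G=\langle\psi'|\psi'\rangle-|\langle\psi|\psi'\rangle|^2=\partial_{\mu_1}\partial_{\mu_2}\ln\langle\psi(\mu_1)|\psi(\mu_2)\rangle\big|_{\mu_1=\mu_2=\mu}.\tag{2}$$

The last expression does not depend on the normalization.

The vector $\phi=(H-E)^\dagger\psi$ is orthogonal to $\psi$, and $\|\phi\|^2=\langle\psi|[H,H^\dagger]|\psi\rangle$. Differentiating the eigenvalue equation gives $\langle\phi|\psi'\rangle=E'-\langle\psi|H'|\psi\rangle$. By the Cauchy–Schwarz inequality,

$$\big|E'-\langle\psi|H'|\psi\rangle\big|^2\le G\,\langle\psi|[H,H^\dagger]|\psi\rangle .\tag{3}$$

For bounded local interactions on $N$ sites, both expectation values are $O(N)$. Thus $G/N$ diverges whenever $|E'|/N$ does.

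We apply this to

$$H(h)=-\sum_{i<j}J_{ij}Z_iZ_j-\sum_jX_j-ihM,\qquad M=\sum_jZ_j,\tag{4}$$

where $X,Y,Z$ are Pauli matrices. The couplings $J_{ij}\ge0$ are homogeneous, meaning invariant under a transitive group of site permutations. We write $\mathcal J=\sum_jJ_{ij}$. The ring with $J_{j,j+1}=J$ is, after a spin rotation, the model of Ref. [6] with $h_x=1$ and $h_z=h$.

For the ground state, define $g_N=G/N$ and $m_N=E'/N$. The biorthogonal magnetization is $im_N$. When $E$ is real and $h>0$, we have $\phi=2ihM\psi$ and $\langle\psi|M|\psi\rangle=0$. Also $[H,H^\dagger]=-4h\sum_jY_j$. Therefore

$$\frac{|m_N|}{2h}=\frac{|\langle\psi|M|\psi'\rangle|}{N},\qquad g_N\ge\frac{m_N^2}{4h}.\tag{5}$$

## III. Yang–Lee edge in the mixed-field Ising model

### A. Locating the gap closing

Let $|+\rangle$ be the product state with all $X_j=1$. For a field $h_x$ depending on $x=(j,\tau)$, over an imaginary-time interval of length $T$, set

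$$\mathcal Z=\langle+|\mathcal Te^{-\int H d\tau}|+\rangle,\qquad \mathcal F=-\ln\big(\mathcal Z/\mathcal Z|_{h=0}\big).$$

We denote the first three derivatives of $\mathcal F$ in the local fields by $f_x$, $C_{xy}$, and $C_{xyz}$. The symbol $\sum_x$ means $\sum_j\int d\tau$.

By the Trotter formula, $\mathcal Z$ is a limit of partition functions of finite classical ferromagnets with spins $S_x=\pm1$. We use three theorems on such ferromagnets.

1. *Lee–Yang* [15]: $\mathcal Z\ne0$ if $\operatorname{Im}h_x>0$ for all $x$.
2. *Positivity and monotonicity* [16,17]: the zero-field cumulants $u_{2k}$ of the spins satisfy $(-1)^{k-1}u_{2k}\ge0$, and this quantity is nondecreasing in every coupling. Hence the Taylor coefficients of $\mathcal F$ are nonnegative and cannot increase when bonds are removed.
3. *Griffiths and GHS inequalities* [18]: $0\le C_{xy}(h)\le C_{xy}(0)$ for uniform, purely imaginary $h$.

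We write $\preceq$ for coefficientwise inequality of power series.

Positivity gives a continuation principle. Suppose that $e^{-\mathcal F}$ has no zero along a componentwise increasing path from $0$ to $b$. Then the series of $\mathcal F$ converges near the closed polydisc $|h_x|\le b_x$. Indeed, at a first point of failure it would still converge, by monotone convergence. Then $e^{-\mathcal F}$ would have no zero on that closed polydisc, hence none on a larger one, a contradiction.

Let $h_N$ be the radius of convergence of the ground-state energy $E(h)$ about $0$. Let $\mathcal F_T$ refer to a uniform field, and let $r_T$ be the first positive zero of its partition function. By the continuation principle, $r_T$ is the radius of convergence of $\mathcal F_T$.

Near $h=0$, the Perron–Frobenius theorem and perturbation theory give $\mathcal F_T/T\to E(h)-E(0)$. Cutting bonds in the time direction gives $n\mathcal F_T\preceq\mathcal F_{nT}$, so

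$$0\preceq\mathcal F_T\preceq T[E(h)-E(0)].\tag{6}$$

Thus $r_T\ge h_N$, and $r_T$ is nonincreasing by monotonicity. Conversely, $\operatorname{Re}\mathcal F_T\ge-TN|h|$. The Borel–Carathéodory and Vitali theorems then make $E$ analytic for $|h|<\lim r_T$. Hence $r_T\downarrow h_N$, as in the classical result of Ref. [19].

We next show that the gap first closes at $h_N$. Deducing a gap from the absence of zeros goes back to Ref. [20]; see also Ref. [21].

Fix $h_1<h_N$. At each end of the time interval, attach a slab of unit duration with $J_{ij}=0$ and small site-dependent fields. Finitely many of the resulting boundary vectors span the Hilbert space. By monotonicity and Eq. (6), $|\mathcal F|\le(T+2)[E(h_1)-E(0)]$ for $|h|\le h_1$. Vitali's theorem gives $\mathcal F/T\to E(h)-E(0)$ for each pair of boundary vectors. Therefore $\|e^{-T(H-E)}\|\le e^{o(T)}$, locally uniformly in $|h|<h_N$.

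The analytic matrix $(H-E)e^{-T(H-E)}$ is exponentially small in $T$ near $h=0$. By the three-circles theorem, it is exponentially small on every compact subset of the disc. Integrating over $T$ gives

$$e^{-T(H-E)}\to P(h),\qquad |h|<h_N.\tag{7}$$

The limit is an analytic projector of trace one, and $\langle+|P|+\rangle\ne0$ by Hurwitz's theorem. Thus $E$ is simple, and every other eigenvalue has a strictly larger real part. By Eq. (6), $E$ is real for real $h$. Pringsheim's theorem makes $h_N$ a singular point of $E$, so the eigenvalue becomes degenerate there.

To estimate $h_N$ for $\mathcal J<1$, define $m_{\rm MF}(h)$ as the branch through the origin of

$$h=\frac{m}{\sqrt{1+m^2}}-\mathcal Jm.$$

It is analytic on $[0,h_*)$, where $h_*=(1-\mathcal J^{2/3})^{3/2}$. At $h_*$ its slope diverges and $m_{\rm MF}^2=\mathcal J^{-2/3}-1$. We claim that

$$\frac h{\sqrt{1-h^2}}\preceq m_N\preceq m_{\rm MF},\qquad h_*\le h_N\le1.\tag{8}$$

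The lower bound on $m_N$, and with it $h_N\le1$, follows for any $\mathcal J$ by removing the couplings.

For the upper bound we use a Burgers-type inequality, a standard route to mean-field bounds [22]. Replace $J_{ij}$ by $\lambda J_{ij}$. The Hellmann–Feynman formula gives

$$\partial_\lambda E=\tfrac12N\mathcal Jm_N^2-\sum_{i<j}J_{ij}C_{ij},$$

where the equal-time $C_{ij}$ has nonnegative coefficients. Hence $\partial_\lambda m_N\preceq\mathcal Jm_Nm_N'$. The function $m_{\rm MF}$ at coupling $\lambda\mathcal J$ solves the corresponding equality with the same initial value. Comparing the scalar differential equations order by order in $h$ gives $m_N\preceq m_{\rm MF}$. By Pringsheim's theorem the radius of $m_{\rm MF}$ is $h_*$, which completes Eq. (8).

### B. Detecting the edge in the thermodynamic limit

We now take the ring with $0<J<1$. In this subsection, positive constants $c,K,\kappa$ depend only on $J$.

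At $h=0$ the gap is bounded below uniformly in $N$, and the ground-state correlations converge as $N\to\infty$ [23]. Exponential clustering in space and imaginary time [24], together with monotonicity in $T$, gives

$$C_{xy}(0)\le Ke^{-2\kappa|x-y|}.\tag{9}$$

Here $|x-y|$ is the ring distance plus the time separation.

We prove that $h_N$ converges to some $h_c>0$, that $m_N$ and $g_N$ converge to analytic functions $m$ and $g$ on $[0,h_c)$, and that

$$\boxed{\;c\,\ln^2\frac{h_c}{h_c-h}\le g(h)\le\frac{K\,m'(h)}{\sqrt{h_c-h}}\;}\tag{10}$$

*Three-point inequality.* For a uniform field $0\le h<r_T$, all $C_{xy}$ are nonnegative, and

$$C_{xyz}^2\le4\,C_{xy}C_{yz}C_{zx}.\tag{11}$$

This is a form of the Rayleigh inequality for stable polynomials [25]. To derive it, take three distinct sites of the classical model and the real polynomial

$$p=\Big\langle\prod_{k=x,y,z}(1+iw_kS_k)\Big\rangle .$$

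By the Lee–Yang and Hurwitz theorems, $p\neq0$ when all $\operatorname{Im}w_k>0$. The maps $v_k=w_k/(1-f_kw_k)$ preserve the upper half-plane, and

$$\frac p{\prod_k(1-f_kw_k)}=1-C_{xy}v_xv_y-C_{yz}v_yv_z-C_{zx}v_zv_x-C_{xyz}v_xv_yv_z .$$

For real $v_z$, the right side still has no zero with $v_x$ and $v_y$ in the upper half-plane. Its zero set defines a real Möbius map $v_x\mapsto v_y$, whose determinant must therefore be nonpositive. This says that $C_{zx}C_{yz}v_z^2+C_{xyz}v_z+C_{xy}\ge0$ for all real $v_z$. The discriminant gives Eq. (11). Coincident points have measure zero in continuous time.

*Decay of correlations.* Take $T$ large and write $r=r_T$. Define

$$\chi_x=\sum_yC_{xy}(h),\qquad \chi=1+\max_x\chi_x,\qquad h=r\cos2\alpha,\quad 0<\alpha\le\pi/4.$$

We show, by a weighted version of the argument of Ref. [20], that

$$\sum_yC_{xy}(h)\,e^{\kappa\alpha|x-y|}\le K\chi.\tag{12}$$

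When all fields lie in the upper half-plane, $1-f_xw$ has no zero with $\operatorname{Im}w>0$. Hence $\operatorname{Im}f_x\ge0$. Perturb a uniform field $\zeta$ with arbitrary site-dependent phases and apply the Schwarz–Pick lemma. This gives

$$\sum_y|C_{xy}(\zeta)|\le2\,\frac{\operatorname{Im}f_x(\zeta)}{\operatorname{Im}\zeta}=2\Big(b_x+\int_{|t|\ge r}\frac{\rho_x(dt)}{|t-\zeta|^2}\Big).$$

The equality is the Nevanlinna representation, with $b_x\ge0$ and $\rho_x\ge0$. The bracket equals $\chi_x$ at $\zeta=h$. By conjugation and continuity, for every $\zeta$ off the real cuts $|t|\ge r$,

$$\sum_y|C_{xy}(\zeta)|\le2\chi\sup_{|t|\ge r}\frac{|t-h|^2}{|t-\zeta|^2}.\tag{13}$$

On the strip $\alpha\le\operatorname{Re}\omega\le\pi/2$, consider

$$\Psi(\omega)=\frac{\alpha^2}{\omega^2}\sum_yC_{xy}(r\cos\omega)\,e^{\kappa(\omega-\alpha)|x-y|}.$$

It is analytic, and Eq. (13) shows that it is bounded at fixed $N,T,\alpha$. For $\omega=\alpha+iv$ and $\zeta=r\cos\omega$,

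$$|t-\zeta|\ge cr\alpha(\alpha+|\sinh v|),\qquad|\zeta-h|\le Kr|\omega|(\alpha+|\sinh v|).$$

The first bound follows from $\operatorname{Re}\zeta$ when $|v|\le\alpha/2$, and from $\operatorname{Im}\zeta$ otherwise. Thus $|\Psi|\le K\chi$ on the left boundary. On the right boundary $\zeta$ is imaginary, so the GHS inequality and Eq. (9) give $|\Psi|\le K$. The Phragmén–Lindelöf principle at $\omega=2\alpha$ yields Eq. (12).

*Growth of the susceptibility.* In two space-time dimensions, $\sum_ye^{-\kappa\alpha|x-y|}\le K/\alpha^2$. Equation (12) and Cauchy–Schwarz therefore give $\sum_y\sqrt{C_{xy}}\le K\sqrt\chi/\alpha$. By Eq. (11),

$$\chi_x'=\sum_{y,z}C_{xyz}\le\sum_{y,z}\sqrt{C_{yz}}\,(C_{xy}+C_{xz})\le K\chi^{3/2}/\alpha .$$

The same bound holds almost everywhere for $\chi'$. Since $\mathcal Z$ vanishes at $r$, $\chi$ diverges there. Integrating from $h$ to $r$, with $|dh|\le4r\alpha\,|d\alpha|$, gives $\chi^{-1}\le Kr^2\alpha^2\le Kr(r-h)$.

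Monotonicity in $T$ and Eq. (8) give $\chi\le1+m_N'\le2m_N'$. Letting $T\to\infty$, we obtain

$$m_N'(h)\ge\frac c{h_N-h}.\tag{14}$$

By Eq. (9), $m_N'(0)\le K$, so $h_N$ is bounded away from zero.

*Thermodynamic limit.* Put $h_c=\liminf h_N$. The functions $E/N$ are uniformly bounded on their discs. They converge on the imaginary axis, where $H$ is Hermitian, and hence throughout $|h|<h_c$ by Vitali's theorem. Equation (14) gives $m'\ge c/(h_c-h)$.

If $\limsup h_N$ exceeded $h_c$, a subsequence would continue $m$ analytically past $h_c$, which is impossible. Hence $h_N\to h_c$. Integrating Eq. (14) and using Eq. (5), we find

$$g_N\ge c\ln^2\frac{h_N}{h_N-h}.\tag{15}$$

For the upper bound, use Eqs. (2) and (7) together with $H(h)^\dagger=H(-h)$. They give

$$g_N=\frac1N\lim_{T\to\infty}\sum_{\tau_x<0<\tau_y}C_{xy},$$

where the time interval is centered at $0$, and the field is $h$ at negative times and $-h$ at positive times. By positivity, this power series in $h$ is dominated coefficientwise by the same expression in a uniform field. So $g_N$ extends analytically to the disc $|\zeta|<h_N$. For $|\zeta|\le h<h_N$, Eq. (12) gives

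$$|g_N(\zeta)|\le\frac12\sum_y|\tau_y|\,C_{0y}(h)\le\frac{Km_N'(h)}{\sqrt{h_N-h}}.\tag{16}$$

Each Taylor coefficient of $g_N$ is an integral of a zero-field cumulant, with one point fixed and a weight bounded by $|\tau_y|$. These cumulants are bounded and converge pointwise as $N\to\infty$. Equation (12) at $h_N/2$, positivity, and permutation symmetry give uniform exponential tails in every argument. Each coefficient therefore converges.

With Eq. (16), this proves locally uniform convergence to an analytic $g$. Equations (15) and (16) then become Eq. (10). The first singularity of the metric thus lies exactly at the limiting gap closing.

## IV. Critical law at weak coupling

We return to arbitrary homogeneous couplings. All constants in this section are absolute. We prove that there are $\eta_0,K>0$ such that, for every $N$ and every $0<h<h_N$ with $\eta\equiv\mathcal J+1-h\le\eta_0$,

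$$\boxed{\;\frac{m_N^2}4\le g_N\le\frac{m_N^2}4\big(1+K\eta^{1/8}\big)\;}\tag{17}$$

By Eq. (8), $1-h_N\le\frac32\mathcal J^{2/3}$. At small $\mathcal J$, Eq. (17) therefore covers an interval of size-independent width that extends all the way to the edge.

The lower bound follows from Eq. (5). For the upper bound, ordinary perturbation theory in $\mathcal J$ is unavailable because the gap vanishes. We instead control the critical bulk by positivity and expand only in a time slab of duration $s=\eta^{-1/8}$. We take $\eta_0$ small, so that $s$ is large, and hold $s$ fixed when differentiating in $h$.

### A. Bounding the response of the right eigenstate

Define the boundary free energy $W$ by

$$e^{-W(\theta,h)}=\frac{\langle+|e^{i\sum_j\theta_jZ_j}|\psi\rangle}{\langle+|\psi\rangle}.$$

By Eq. (7), the right side is entire in $\theta$ and analytic for $|h|<h_N$. The $\theta_j$ are boundary fields of the classical ferromagnet, so $W$ has nonnegative Taylor coefficients in $(\theta,h)$.

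Attach to this boundary a slab of duration $s$, with field $h$ and $J_{ij}=0$. For one spin,

$$\langle+|e^{s(X+ihZ)}=e^{s-\ell}\langle+|e^{i\vartheta Z},\qquad \partial_s\vartheta=h-\sin2\vartheta,\quad\partial_s\ell=2\sin^2\vartheta,$$

with $\vartheta=\ell=0$ at $s=0$. For $0\le h\le1$, we have $0\le\vartheta<\pi/4$, and both $\vartheta$ and $\ell$ increase with $h$.

The slab adds $N\ell+W(\vartheta\mathbf1,h)$ to $\mathcal F$, where $\mathbf 1=(1,\dots,1)$. With its couplings restored, it would add $s[E(h)-E(0)]$. Monotonicity therefore gives

$$0\preceq N\ell+W(\vartheta\mathbf1,h)\preceq s[E(h)-E(0)].\tag{18}$$

In particular, $e^{-W}$ has no zero on the increasing path $h\mapsto(\vartheta\mathbf1,h)$, $0\le h<h_N$. By the continuation principle, the series of $W$ converges there. Dropping nonnegative terms from Eq. (18) and from its derivative, we obtain

$$W(\vartheta\mathbf1,h)\le KsN,\qquad(\partial_hW)(\vartheta\mathbf1,h)\le sNm_N.\tag{19}$$

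The response of the boundary is thus bounded by the *first* derivative of the energy, however small the gap is.

We convert this into a statement about the state. Set $a=(X+iZ)/2$ and $\Omega=e^{i\pi M/4}|+\rangle$. The $a_j$ are spin-lowering operators with $a_j\Omega=0$. On one site,

$$\langle\Omega|e^{ua}=\sqrt{1+u^2}\,\langle+|e^{i(\arctan u-\pi/4)Z}.\tag{20}$$

Put $\theta_s=\arctan s-\pi/4$ and $\gamma=1/(4s)$. At $h=1$, the slab angle is $\vartheta=\arctan(1+2s)-\pi/4\ge\theta_s+1/(3s)$. By its differential equation, lowering $h$ reduces $\vartheta$ by at most $(1-h)s\le s^{-7}$. Hence $\vartheta\ge\theta_s+\gamma$.

Following the exponential parametrization of Ref. [26], we write

$$e^{s\sum_ja_j}\psi\propto e^B\Omega,\qquad B=\sum_{A\ne\emptyset}t_A\prod_{j\in A}a_j^\dagger .$$

The coefficient $t_A$ is that of $\prod_{j\in A}u_j$ in $\ln\langle\Omega|e^{\sum_j(s+u_j)a_j}|\psi\rangle$. With $\partial_A=\prod_{j\in A}\partial_{\theta_j}$, Eq. (20) gives

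$$t_A=\frac{s\,\delta_{|A|,1}}{1+s^2}-\frac{\partial_AW(\theta_s\mathbf1,h)}{(1+s^2)^{|A|}}.$$

All derivatives of $W$ at $(\theta_s\mathbf1,h)$ are nonnegative. Expand the left sides of Eq. (19) about this point, and set $R=\gamma(1+s^2)\ge s/4$. Then

$$\sum_{|A|\ge2}|t_A|R^{|A|}\le KsN,\qquad\sum_A|t_A'|R^{|A|}\le sNm_N.\tag{21}$$

Let $t_1$ be the common single-site coefficient. Raising one angle $\theta_j$ by $\gamma$ multiplies $e^{-W}$ by $\cos\gamma-\partial_jW\sin\gamma$. This factor must be positive, so $\partial_jW\le4s$ and $|t_1|\le4/s$.

For a family $\mathbf v$ of operators $v_A(\tau)$, each acting on the sites in $A$, define

$$\|\mathbf v\|_*=\max_j\sum_{A\ni j}6^{|A|}\nu_A,\qquad\nu_A=\int\|v_A(\tau)\|\,d\tau .$$

Time-independent operators are taken to act for unit time. By homogeneity, $\|B\|_*=N^{-1}\sum_A|A|6^{|A|}|t_A|$. Also $|A|6^{|A|}\le72R^{|A|-2}$ when $|A|\ge2$ and $R\ge12$. Equation (21) now yields

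$$\|B\|_*\le\frac Ks,\qquad|t_1'|\le4m_N,\qquad\Big\|B'-t_1'\sum_ja_j^\dagger\Big\|_*\le\frac{Km_N}s.\tag{22}$$

### B. Evaluating the metric

Decompose the Hamiltonian as

$$-H=2\sum_ja_j+V,\qquad V=\sum_{i<j}J_{ij}Z_iZ_j-i(1-h)M.$$

Because $\psi$ is an eigenvector,

$$\psi\propto Ue^B\Omega,\qquad U=e^{-sH/2}e^{-s\sum_ja_j}.\tag{23}$$

The operator $U$ is the ordered exponential of $V(\tau)=e^{2\tau\sum a_j}Ve^{-2\tau\sum a_j}$ over $0\le\tau\le s/2$. Since $\|e^{\pm2\tau a}\|\le1+s$,

$$\|V(\cdot)\|_*\le K\eta s^5\le\frac Ks,\qquad\|\partial_hV(\cdot)\|_*\le Ks^3\le\frac{Km_N}s.\tag{24}$$

The last step uses $m_N\ge h/\sqrt{1-h^2}\ge s^4/2$, from Eq. (8).

We need one cluster estimate. For

$$\Xi(\mathbf v)=\langle\Omega|\mathcal Te^{\int\sum_Av_Ad\tau}|\Omega\rangle,$$

the function $\varphi=N^{-1}\ln\Xi$ is analytic and satisfies $|\varphi|\le1$ on $\|\mathbf v\|_*<1/2$.

To see this, group the terms of the Dyson series by the family $\Gamma$ of supports that occur. The weight $w(\Gamma)$ factorizes over overlap-connected components. Its modulus is at most $\prod_{A\in\Gamma}(e^{\nu_A}-1)\le\prod_{A\in\Gamma}2\nu_A$. The Kotecký–Preiss theorem [27] gives the claim provided that, for each site $j$,

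$$\sum_{\Gamma\text{ connected},\ j\in\operatorname{supp}\Gamma}|w(\Gamma)|\,e^{|\operatorname{supp}\Gamma|}\le1.$$

Let $\Sigma_n$ be the maximum over $j$ of the sum of $\prod_{A\in\Gamma}2\nu_Ae^{|A|}$ over such families with at most $n$ members. Removing one member $A\ni j$ leaves components attached to distinct sites of $A$. Hence

$$\Sigma_{n+1}\le\max_j\sum_{A\ni j}2\nu_Ae^{|A|}(1+\Sigma_n)^{|A|}.$$

Since $\Sigma_0=0$ and $2e<6$, induction gives $\Sigma_n\le1$, as required.

Cauchy's estimates now bound the Hessian of $\varphi$. For $\|\mathbf v\|_*\le1/4$ and directions $\mathbf p,\mathbf q$ of unit norm,

$$|\varphi''_{\mathbf v}(\mathbf p,\mathbf q)|\le K,\qquad|\varphi''_{\mathbf v}(\mathbf p,\mathbf q)-\varphi''_0(\mathbf p,\mathbf q)|\le K\|\mathbf v\|_*.\tag{25}$$

By Eq. (23), the overlap $\langle\psi(h_1)|e^{\beta M}|\psi(h_2)\rangle$ equals, up to normalization factors,

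$$\langle\Omega|e^{B(h_1)^\dagger}U(h_1)^\dagger e^{\beta M}U(h_2)e^{B(h_2)}|\Omega\rangle.$$

This is $\Xi(\mathbf v)$ with five consecutive time intervals. At $h_1=h_2=h$ and $\beta=0$, Eqs. (22) and (24) give $\|\mathbf v\|_*\le K/s$.

The three parameters enter different intervals, so their mixed second derivatives involve only the Hessian. Up to errors of norm $Km_N/s$, the directions $\partial_{h_1}\mathbf v$ and $\partial_{h_2}\mathbf v$ are $t_1'\sum a_j$ and $t_1'\sum a_j^\dagger$, with $t_1'$ real.

At $\mathbf v=0$, the Hessian is a connected correlation per site in the product state $\Omega$, where $\langle aa^\dagger\rangle=1$ and $\langle Za^\dagger\rangle=-i$. Equations (2), (5), and (25) therefore give

$$g_N=t_1'^{\,2}+O(m_N^2/s),\qquad\frac{m_N}{2h}=|t_1'|+O(m_N/s).$$

Eliminating $t_1'$ and using $1-h\le1/s=\eta^{1/8}$ proves Eq. (17).

### C. Chain and all-to-all models

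For the ring at small $J$, Eq. (17) passes to the thermodynamic limit:

$$g=\tfrac14m^2\,[1+O(J^{1/12})],\qquad0<h_c-h\le J^{2/3}.\tag{26}$$

This excludes the usual scaling without any assumption on exponents. Write $m=\sum_{k\ge1}c_kh^k$, with $c_k\ge0$. The energy density is bounded, so $\sum_kc_kh_c^{k+1}/k<\infty$. For every $n$, Cauchy–Schwarz gives

$$\Big(\sum_{k>n}c_kh^k\Big)^2\le m'(h)\sum_{k>n}\frac{c_kh_c^{k+1}}k .$$

The first $n$ terms of $m$ stay bounded, while $m'\to\infty$. Letting $h\uparrow h_c$ and then $n\to\infty$, we obtain

$$g\to\infty,\qquad g/m'\to0.\tag{27}$$

The metric is therefore less singular than the second derivative of the energy. The scaling theory behind Eq. (1) predicts the opposite.

Conformal field theory gives $m\sim(h_c-h)^\sigma$ with $\sigma=-1/6$, and $\nu=5/12$ [13]. We do not prove these values. If they are accepted, Eq. (26) gives

$$g\asymp(h_c-h)^{-1/3},\tag{28}$$

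whereas Eq. (1) would give the exponent $19/12$.

Finally, take $J_{ij}=\mathcal J/(N-1)$ with $\mathcal J$ small. For imaginary $h$, the large-spin limit [28] gives the mean-field energy density, whose derivative is $m_{\rm MF}$. Since $m_{\rm MF}$ is singular at $h_*$, Vitali's theorem excludes $\limsup h_N>h_*$. By Eq. (8), the gap-closing points therefore converge to $h_*$. Yet Eqs. (8) and (17) give, for all $N$,

$$g_N(h)\le\tfrac12\mathcal J^{-2/3},\qquad 0<h_*-h\le\mathcal J^{2/3}.\tag{29}$$

In this model the metric per site does not diverge as the critical point is approached from below.

## V. Discussion and conclusion

The detection of the edge does not depend on periodic boundaries. Equations (5)–(7) do not use homogeneity, and removing a bond cannot decrease $h_N$. This explains the ordering of the critical fields reported in Ref. [6], $0.96$ for the open chain and $0.9$ for the ring. The two energy densities have the same limit. The Vitali argument of Sec. III B then shows that the open-chain critical fields also tend to $h_c$. By Eq. (5), the lower bound in Eq. (10) holds for $\liminf g_N$ of the open chain.

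The results have three limits. They concern the side $h<h_c$, where the ground-state energy is real. Equation (10) holds for all $0<J<1$, including the value $J=1/3$ used in Ref. [6], but Eq. (17) requires weak coupling, with a threshold that we have not optimized. Lastly, the value $1/3$ in Eq. (28) relies on the conformal edge exponent, whereas Eqs. (10), (17), (27), and (29) do not.

To conclude, the self-normal metric identifies the Yang–Lee edge of the infinite mixed-field Ising chain, with no earlier singularity. At weak coupling it is governed by the squared magnetization, so it diverges exactly when the magnetization does. Series estimates give $\sigma>0$ in three or more space-time dimensions [29]. If they are correct, the bounded metric found for all-to-all coupling also occurs on weakly coupled square and cubic lattices.
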